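\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\x}{\mathbf x}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\fn}{{}^{f^n}\!}

\begin{document}
\title[A SHORT PROOF OF LI'S CHARACTERIZATIONS]
{A SHORT PROOF OF LI'S CHARACTERIZATIONS\\ OF REGULAR LOCAL RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Jinjia Li's theorem that the
Hilbert-Kunz multiplicity and its $\Tor$ analogues $\ft_1$ and
$\ft_2$ detect regularity in characteristic $p$. Most of the theorem
is read off from one chain of inequalities among the first three
Betti numbers of $\fn R$, obtained by counting ranks and generators
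over a Noether normalization. The proof needs no asymptotic vanishing
of Koszul homology, no minimal reductions and no Hilbert-Samuel
multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d$
and prime characteristic $p$, with Frobenius map $f$, and $q=p^n$.
For an $R$-module $N$, we write $\fn N$ for the module obtained by
restricting scalars along $f^n$. The ideal generated by the $q$-th
powers of the elements of an ideal $I$ is $I^{[q]}$, and $\ell$ stands
for length.

That the colengths of such ideals detect regularity goes back to Kunz
\cite[3.2, 3.3]{K}.

\begin{thm}[Kunz]\label{kunz}
One has $\ell(R/\m^{[p]})\geq p^d$, with equality if and only if $R$
is regular.
\end{thm}

For an $\m$-primary ideal $I$, Monsky \cite{Mo} proved the existence
of the Hilbert-Kunz multiplicity
$\ehk(I)=\lim_{n\to\infty}\ell(R/I^{[q]})/q^d$. One puts
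$\ehk(R)=\ehk(\m)$. Shifting the index in the limit shows that
$\ehk(I^{[q]})=q^d\ehk(I)$. By a theorem of Watanabe and Yoshida
\cite{W-Y} (see also \cite{H-Y}), a formally unmixed ring with
$\ehk(R)=1$ is regular. Li \cite{L} found asymptotic criteria that
need no unmixedness, using the following invariants.

\begin{definition}
For $i\geq 0$, set
\[\ft_i(R)=\lim_{n\to\infty}\ell(\Tor_i^R(k,\fn R))/q^d.\]
Lengths are taken over the target of $f^n$. In other words, the
numerator is the length of the $i$-th homology of the complex
obtained from a minimal free resolution of $k$ by raising all matrix
entries to the $q$-th power.
\end{definition}

The limits exist by \cite{Se}, and $\ft_0(R)=\ehk(R)$. In Section 2
we reprove Li's theorem in full.

\medskip

\noindent\textbf{Main Theorem} (Li; Theorem~\ref{main}). One has
$0\leq\ft_1(R)-\ehk(R)+1\leq\ft_2(R)$, and the following conditions
are equivalent:
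\begin{enumerate}
  \item[(i)] $R$ is regular,
  \item[(ii)] $\ft_1(R)=0$,
  \item[(iii)] $\ft_2(R)=0$,
  \item[(iv)] $\ehk(R)-1=\ft_1(R)$.
\end{enumerate}

\medskip

Li's proof, which builds on \cite{H-Y} and \cite{B-E}, adds up long
exact sequences of $\Tor$ along a composition series and then takes
two successive limits. Its treatment of $\ft_2$ rests on the theorem
that the higher Koszul homology of $x_1^q,\dots,x_d^q$ has length
$o(q^d)$ for a system of parameters $x_1,\dots,x_d$ (\cite[1.1]{D},
\cite[7.3.5]{R}). Its treatment of (iv) uses a minimal reduction and
Lech's formula for the multiplicity. Aberbach and Li \cite{A-L} later
used tight closure and phantom homology to show that $\ft_i(R)=0$ for
any one $i>0$ forces regularity. Polstra and Smirnov \cite{P-S} gave
another approach for strongly $F$-regular rings.

Our proof compares the Betti numbers of $\fn R$ for each fixed $n$,
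before any limit is taken. The outcome is inequality \eqref{chain}
below, whose limit contains both inequalities of the theorem and the
implications (iii)$\Rightarrow$(iv)$\Rightarrow$(ii). Apart from the
existence of the limits, we quote only Cohen's structure theorem and,
as Li does, Theorem~\ref{kunz}.

Some ingredients are borrowed. Lemma~\ref{socle} is a form of the
first length inequality in Li's proof; we obtain it from the socle
argument familiar from the Auslander-Buchsbaum formula. The deduction
of (ii)$\Rightarrow$(i) from that inequality is Li's, as is the idea of
applying it to a parameter ideal. Ranks of the syzygies of $\fn R$
are counted in \cite[Section 3]{P-S} when $R$ is an $F$-finite domain.

Section 3, which is not needed for the proof, shows that Kunz's
theorem can be replaced by Serre's homological criterion for
regularity.

\section{The Main Result}

We begin with an observation that holds in any characteristic.

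\begin{lem}\label{socle}
Let $M$ be a finitely generated $R$-module with Betti numbers $b_i$,
and let $I$ be an $\m$-primary ideal. Then
\[\ell(M/IM)\geq b_1+(b_0-b_1)\,\ell(R/I).\]
\end{lem}

\begin{proof}
The module $M/IM$ is the cokernel of a map
$(R/I)^{b_1}\to(R/I)^{b_0}$ with entries in $\m$. The kernel of this
map contains the socle of $(R/I)^{b_1}$, so it has length at least
$b_1$. Now count lengths.
\end{proof}

\begin{thm}[Li]\label{main}
Every Noetherian local ring $R$ of characteristic $p$ satisfies
\begin{enumerate}
  \item[(a)] $\ehk(R)-1\leq\ft_1(R)$;
  \item[(b)] $\ft_1(R)-\ehk(R)+1\leq\ft_2(R)$.
\end{enumerate}
In addition, these conditions are equivalent:
\begin{enumerate}
  \item[(i)] $R$ is regular,
  \item[(ii)] $\ft_1(R)=0$,
  \item[(iii)] $\ft_2(R)=0$,
  \item[(iv)] $\ehk(R)-1=\ft_1(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\widehat R=k[[X_1,\dots,X_v]]/J$ and replace $R$ by
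$\bar k[[X_1,\dots,X_v]]/(J)$. This extension is flat and $\m$
generates its maximal ideal, so the dimension, the embedding
dimension and the lengths defining the $\ft_i$ do not change. Thus we
may assume that $R$ is complete and $k$ is algebraically closed.

Let $\x=x_1,\dots,x_d$ be any system of parameters. By Cohen's
structure theorem, $R$ is a finite module over the power series
subring $A=k[[\x]]$. As such, it has some rank $r\geq1$ and is
generated by $\lambda=\ell(R/(\x))$ elements. Put $M=\fn R$. Since
$\fn A\cong A^{q^d}$,
\begin{center}
\emph{the $A$-module $M$ has rank $rq^d$ and is generated by
$\lambda q^d$ elements.}
\end{center}
Let $b_i$ be the Betti numbers of $M$ over $R$. As $k$ is perfect,
restriction along $f^n$ preserves lengths. Hence
$\ell(M/IM)=\ell(R/I^{[q]})$ for every $\m$-primary ideal $I$, and
$b_i/q^d\to\ft_i(R)$ as $n\to\infty$.

Count ranks over $A$ in the exact sequence
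\[R^{b_2}\longrightarrow R^{b_1}\overset{\partial}{\longrightarrow}
R^{b_0}\longrightarrow M\longrightarrow 0.\]
We find that $b_0\geq q^d$, and that $\ker\partial$ has rank
$r(b_1-b_0+q^d)\leq rb_2$. On the other hand, Lemma~\ref{socle} gives
$\lambda q^d\geq\ell(M/\x M)\geq b_1+\lambda(b_0-b_1)$. Therefore
\begin{equation}\label{chain}
b_1\ \leq\ \lambda\,(b_1-b_0+q^d)\ \leq\ \lambda\, b_2 .
\end{equation}
Dividing by $q^d$ and letting $n\to\infty$, we get $\ehk(R)\geq1$ and
\[0\ \leq\ \ft_1(R)\ \leq\ \lambda\,\bigl(\ft_1(R)-\ehk(R)+1\bigr)\
\leq\ \lambda\,\ft_2(R).\]
This proves (a), (b) and (iii)$\Rightarrow$(iv)$\Rightarrow$(ii).

\medskip

(ii)$\Rightarrow$(i). In the limit, Lemma~\ref{socle} reads
\begin{equation}\label{limit}
\ehk(I)\geq\ft_1(R)+\bigl(\ehk(R)-\ft_1(R)\bigr)\,\ell(R/I).
\end{equation}
For $I=\m^{[p]}$ and $\ft_1(R)=0$, this says
$p^d\ehk(R)\geq\ehk(R)\,\ell(R/\m^{[p]})$. So
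$\ell(R/\m^{[p]})\leq p^d$, and $R$ is regular by Theorem~\ref{kunz}.

\medskip

(i)$\Rightarrow$(iii). Choose $\x$ to generate $\m$. Then $R=A$, so
$M$ is free and $b_2=0$.
\end{proof}

Li sharpened (a) for Cohen-Macaulay rings. The sharper bound in fact
holds without that hypothesis.

\begin{cor}
If $R$ has Hilbert-Samuel multiplicity $e$, then
\[\ehk(R)-1\leq\frac{e-1}{e}\,\ft_1(R).\]
\end{cor}

\begin{proof}
The extension made above preserves $e$, and after it we may take
$(\x)$ to be a reduction of $\m$. Then
$\ehk(R)\leq\ehk((\x))=e\leq\lambda$ by \cite[14.10--14.14]{Ma}. Put
$\delta=\ft_1(R)-\ehk(R)+1$; the claim is that $\ft_1(R)\leq e\delta$.
If $\delta\leq1$, then \eqref{limit} with $I=(\x)$ gives
$\ft_1(R)\leq e-(1-\delta)\lambda\leq e\delta$. If $\delta>1$, then
$\ft_1(R)=\delta+\ehk(R)-1\leq\delta+e-1\leq e\delta$.
\end{proof}

\begin{remark}
The $(i+1)$-st syzygy of $M$ over $R$ has nonnegative rank over $A$.
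In the limit this gives
\[\ft_i(R)-\ft_{i-1}(R)+\cdots+(-1)^i\ft_0(R)+(-1)^{i+1}\geq0\]
for every $R$ and every $i\geq0$. These inequalities appear in
\cite{L} for Cohen-Macaulay rings and in \cite[Section 3]{P-S} for
$F$-finite domains. We make no claim about the case of equality when
$i\geq2$.
\end{remark}

\section{Avoiding Kunz's Theorem}

Theorem~\ref{kunz} was used only for (ii)$\Rightarrow$(i). A few more
lines reduce that implication to Serre's theorem that $R$ is regular
when $k$ has finite projective dimension \cite[19.2]{Ma}. The last
paragraph of the following proof is a known argument; see, for
example, \cite{A-H-I-Y}.

\begin{proof}[Second proof of \textup{(ii)$\Rightarrow$(i)}]
Keep the notation of the proof of Theorem~\ref{main}, and suppose
that $\ft_1(R)=0$. By \eqref{limit}, every $\m$-primary ideal $I$
satisfies
\begin{equation}\label{flat}
\ehk(I)\geq\ehk(R)\,\ell(R/I)\geq\ell(R/I).
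\end{equation}
The bound $\ell(M/\x M)\leq q^d\ell(R/(\x))$ was proved for an
arbitrary system of parameters. So $\ehk(I)=\ell(R/I)$ for every
parameter ideal $I$. Applying this to $(\x)^{[q]}$ and to $(\x)$ gives
\[\ell(R/(\x)^{[q]})=q^d\ehk((\x))=\lambda q^d.\]
A surjection $A^\lambda\to R$ is therefore bijective modulo
$(x_1^q,\dots,x_d^q)$ for every $q$. Its kernel lies in
$\bigcap_q(x_1^q,\dots,x_d^q)A^\lambda=0$, so $R$ is free over $A$.

Next, \eqref{flat} with $I=\m^{[q]}$ gives
$b_0=\ell(R/\m^{[q]})\leq q^d$, so there is a surjection
$R^{q^d}\to M$. Its kernel has rank $0$ over $A$ and lies in a free
$A$-module, hence is zero. Thus $M=\fn R$ is free over $R$ for every
$n$.

Finally, choose $n$ with $\m^{[q]}\subseteq(\x)$. Since $R$ is free
over $A$, the Koszul complex on $\x$ is a finite free resolution of
$R/(\x)$. Restricting scalars along $f^n$ turns it into a finite free
resolution of $\fn(R/(\x))$. This module is nonzero and killed by
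$\m$, so $k$ has finite projective dimension and $R$ is regular.
\end{proof}

\end{document}
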